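\documentclass[notitlepage,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\noi}{\noindent}
\newcommand{\skp}{\vspace{.6\baselineskip}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A differential game for the tail of the long-run average cost\\
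of a controlled queueing network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the smallest probability, over all controls, that the holding cost of an
open Markovian processing network over $[0,T]$ exceeds $\gamma T+y$, where
$\gamma$ is the optimal long-run average cost. For every subcritical network and
$T^{2/3}\ll y\ll T^2$ it equals $\exp\{-(I+o(1))\sqrt y\}$. The constant $I$ is
characterized by the Isaacs equation of a hitting time game, from which
asymptotically optimal feedback controls are constructed. For multiclass networks
with one bottleneck we obtain $I$ in closed form at all loads in a neighborhood of
heavy traffic. For the multiclass single-server queue, the $c\mu$ rule attains $I$
for all arrival rates if and only if the service rates are ordered in the same way
as the $c\mu$ indices.

\skp

\noi{\bf AMS subject classifications:}\, 60F10, 60K25, 93E20, 49N70, 49L25

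\skp

\noi{\bf Keywords:}\, processing networks, long-run average cost, large
deviations, Weibull tails, Isaacs equation, the $c\mu$ rule
\end{abstract}

\section{Introduction}

The subject of this paper is how to control a queueing network so that a large
long-run average cost is as unlikely as possible. Jobs of several classes wait in
unlimited buffers, and a decision maker (DM) routes them and allocates the
servers. Let $C(T)$ be the holding cost incurred by time $T$, and let $\gamma$ be
the least achievable expected cost per unit time. Average cost theory explains how
to attain $\gamma$ in expectation. We ask for the least probability of missing it
by a given margin, and show that
\begin{equation}\label{00}
\inf_{\text{controls}}\PP\big(T^{-1}C(T)\ge\gamma+a\big)
=\exp\big\{-(I+o(1))\sqrt{aT}\big\},\qquad a>0,
\end{equation}
for a constant $I\in(0,\iy)$. The topology, the number of bottlenecks and the
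(subcritical) load are arbitrary.

Aversion to large costs is usually modeled by a risk-sensitive criterion, whose
asymptotics lead to a differential game (DG) between the DM and nature. This was
carried out at the large deviation scale for escape times in \cite{ADS} and for a
terminal cost in \cite{AGS}. It was carried out at the moderate deviation (MD)
scale, for a single server in heavy traffic, in \cite{AB,AC1,AC2,AS}. Our starting
point is the work of Atar and Cohen \cite{AC1}, who looked for a risk criterion
suited to long horizons. They set the long-run average risk-sensitive cost aside as
technically demanding, and solved a one-dimensional hitting time game associated
with a substitute for it. Their model has finite buffers and rejections. When
buffers are unlimited and no job is rejected, the long-run average risk-sensitive
cost is infinite under every control, so it cannot rank policies. The probability
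in \eqref{00} can, and it too is governed by a hitting time game. This game does
not in general reduce to one dimension.

The speed $\sqrt T$ is known for a single queue without control. Meyn \cite{Meyn}
showed that overestimating the mean queue length is not exponentially unlikely.
The rate was found by Blanchet, Glynn and Meyn \cite{BGM} for the M/M/1 queue, by
Duffy and Meyn \cite{DM} for the area of a busy period, and by Bazhba, Blanchet,
Rhee and Zwart \cite{BBRZ} at the level of sample paths. Optimal decay rates under
scheduling are known for other events, namely a large stationary delay or queue
length; see \cite{SR,VL}. We know of no earlier result on the optimal tail of the
long-run average cost with unlimited buffers, even for two classes and one server.

The proofs in \cite{BGM,BBRZ} cut the path into independent busy periods, and a
general control does not allow this. A passage to the limit in the dynamic
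programming equation meets a different obstacle. The limit equation has a
nonconvex Hamiltonian and degenerates at the empty state, where the system spends
almost all of its time and where the term $\gamma T$ is generated. We avoid a
comparison principle altogether. The lower bound produces a supersolution of the
limit equation, and the upper bound turns an arbitrary supersolution into a
control. The main step is to join the supersolution to the relative value function
of the average cost problem, so that one exponential supermartingale covers both
scales. This works for excess costs $y\gg T^{2/3}$. For sums of independent
variables with tails $e^{-\sqrt y}$, that is the whole range in which one big jump
dominates the Gaussian fluctuations \cite{Nag}. Among the tools that we borrow are
half-relaxed limits \cite{BP}, feedback built from inf-convolutions \cite{CLSS},
and the use of one-sided solutions of Isaacs equations to bound exponential
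functionals \cite{DW}.

One motivation for the MD regime \cite{AB,AC1} is that large deviation games
seldom have explicit solutions. For the present game we show that state space
collapse is exact before the heavy traffic limit is reached. In a multiclass
network with one bottleneck and a unique cheapest class, $I$ is given by a
one-dimensional integral at all loads close enough to one. For a single queue this
is the formula of \cite{DM}. Away from heavy traffic, optimality in the mean and
optimality in the tail may conflict, even for the $c\mu$ rule. A related conflict,
for a terminal cost, appears in \cite{AGS}.

In summary, this paper
\begin{itemize}\itemsep0em
\item establishes the optimal tail asymptotics of the cumulative cost of a general
network, characterizes the exponent, and constructs controls that attain it;
\item computes the exponent for networks with one heavily loaded bottleneck;
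\item gives a necessary and sufficient condition for the $c\mu$ rule to be tail
optimal for all arrival rates.
\end{itemize}

Two limitations should be noted. The model is Markovian, whereas \cite{AC1} allows
renewal primitives. Also, the controls constructed for general networks depend on
$T$ and $y$, and we do not claim that one control serves for all of them.

Section \ref{sec2} introduces the model and the DG and states the results. Section
\ref{sec3} contains the proofs. An exact optimality property of the $c\mu$ rule is
proved in the appendix.

Our notation is as follows. Inequalities between vectors, positive parts and
monotonicity are understood coordinatewise. The unit vectors of $\R^d$ are
$e_1,\ldots,e_d$, their sum is $\one$, and $e_0=0$. The Euclidean norm is $|x|$,
and $\br x=1+|x|$. The letter $c$ denotes positive finite constants that may change
from one occurrence to the next, and never depend on $T$.

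\section{Model and results}\label{sec2}

\subsection{The network model}

The classes are $1,\ldots,d$, and the index $0$ stands for the outside world. An
action is a matrix $u=(u_{ik})$, $0\le i,k\le d$, $i\ne k$, where $u_{ik}\ge0$ is
the rate at which jobs move from $i$ to $k$. We identify $(i,k)$ with the jump
$v=e_k-e_i$ and write $u_v=u_{ik}$. The set of actions is a compact set
$\U=\U^a\times\U^s$. Its first factor constrains row $0$ (arrivals) and its second
constrains the other rows (service and routing).

\begin{assumption}\label{ass}
i. $0\notin\U^a$.\\
ii. If any row $i\ge1$ of a member of $\U$ is replaced by zeros, the result
is in $\U$.\\
iii. There are $\bar u\in\U$ and $\beta>0$ such that
$\sum_v\bar u_vv\le-2\beta\one$.
\end{assumption}
Thus arrivals cannot be shut off, idling is allowed, and the load is subcritical.
The assumption is in force throughout. It covers open multiclass networks with
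feedback, parallel servers, dynamic routing and bandwidth sharing.

Let $N_v$ be independent unit Poisson processes. A {\it control} is a $\U$-valued
process $U$, and the associated queue length process is
\[
X(t)=\sum_v v\,N_v\Big(\int_0^tU_v(s)ds\Big),\qquad t\ge0.
\]
We require $U$ to be predictable for a filtration in which the counting processes
in this sum have intensities $U_v$ and no common jumps. We also require $U(t)$ to
be {\it feasible} at $X(t-)$, meaning that its row $i\ge1$ vanishes if
$X_i(t-)=0$. Controls may be randomized and may depend on the whole history.

The holding cost $h:\R_+^d\to\R_+$ is continuous, nondecreasing, positively
homogeneous of degree one, and positive off the origin. Set
\[
C(t)=\int_0^th(X(s))ds,\qquad \gamma=\lim_{T\to\iy}\frac1T\inf_U\E C(T).
\]
The limit exists by Lemma \ref{lem_g} below. The cost and value of interest are
\[
J(U,T,y)=\PP\big(C(T)\ge\gamma T+y\big),\qquad V(T,y)=\inf_UJ(U,T,y).
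\]
We let $T\to\iy$, with $y=y(T)$ satisfying
\begin{equation}\label{range}
y/T^{2/3}\to\iy,\qquad y/T^2\to0 .
\end{equation}

\subsection{Differential game setting}

We first explain informally where the game comes from; the proofs do not use this
paragraph. An excess cost $y=n^2$ is produced by an excursion whose height and
length are of order $n$. On this scale, nature multiplies each rate $u_v$ by a
factor $m_v$ and pays $\sum_vu_vl(m_v)$ per unit time, where
$l(m)=m\log m-m+1$. The scaled state $x$ has velocity $\sum_vu_vm_vv$, and the
scaled cost $z$ grows at rate $h(x)$. Nature tries to bring $z$ to $1$ cheaply,
and the DM tries to make this expensive. Since
$\sup_m\{m\,p\cdot v-l(m)\}=e^{p\cdot v}-1$, the negative of nature's optimal
payment should solve the Isaacs equation $H(D_x\Phi)+h(x)\partial_z\Phi=0$, with
$H$ as below.

Define
\[
H_u(p)=\sum_vu_v(e^{p\cdot v}-1),\qquad H(p)=\min_{u\in\U}H_u(p),\qquad p\in\R^d.
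\]
By a {\it subgradient} of $\Phi$ at a point we mean the gradient there of a $C^1$
function $\phi$ for which $\Phi-\phi$ has a local minimum at that point.

\begin{definition}\label{def}
Let $\calS$ be the set of bounded, nondecreasing, lower semicontinuous functions
$\Phi:\R^d\times\R\to(-\iy,0]$ such that $\Phi(x,z)=\Phi(x^+,z)$, $\Phi(x,z)=0$
for $z>1$, and
\begin{equation}\label{isaacs}
H(p)+h(x^+)q\le0\qquad\text{for every $(x,z)$ and every subgradient $(p,q)$ of
$\Phi$ at $(x,z)$.}
\end{equation}
Set $I=\sup\{-\Phi(0,0):\Phi\in\calS\}$.
\end{definition}
The members of $\calS$ are viscosity supersolutions of the Isaacs equation. The
extension from the orthant to $\R^d$ takes the place of boundary conditions.

\begin{theorem}\label{th1}
One has $0<I<\iy$, and under \eqref{range},
\[
\lim_{T\to\iy}\frac1{\sqrt y}\log V(T,y)=-I.
\]
The limit is attained by feedback controls $U(t)=u_T(X(t-),C(t)-\gamma_Tt)$, for
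suitable Borel functions $u_T$ and constants $\gamma_T$.
\end{theorem}
The choice $y=aT$ gives \eqref{00}. The choice $y=T^{3/2}$ shows that
$T^{-1}\log\E e^{\kappa C(T)}\to\iy$ for every $\kappa>0$ and every control.

\subsection{Multiclass networks and the $c\mu$ rule}

In a {\it multiclass network} the classes are partitioned into stations, the
arrival rates $u_{0k}=\la_k$ are fixed, and $u_{ik}=b_i\mu_iP_{ik}$ for $i\ge1$.
Here $\mu_i>0$, and $P_{ik}$ are routing probabilities under which every job
eventually leaves. The DM chooses the allocation $b\ge0$, whose entries sum to at
most one over each station. We take $h(x)=h\cdot x$ with all $h_i>0$. The {\it
nominal allocation} is the unique $b\in\R^d$ for which $\sum_vu_vv=0$. Its sum
over a station is the load of that station.

Fix an arrival vector $\la^0$ whose nominal allocation has positive entries, and
for which one station $\calB$ has load $1$ and all others have load below $1$. Let
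$Y_i$ be the total service that a class-$i$ job has yet to receive at $\calB$, and
put
\[
w_i=\E Y_i,\qquad \psi_i(\theta)=\log\E e^{\theta Y_i}.
\]
Assume that a single class, labeled $d$, maximizes $w_i/h_i$. This is the cheapest
class in which to hold the work of $\calB$. For an arrival vector $\la$, let
$\rho=\la\cdot w$ be the load of $\calB$ and let
\[
\ell(\theta)=\theta-\sum_i\la_i\big(e^{\psi_i(\theta)}-1\big).
\]

\begin{theorem}\label{th2}
For every $\la\ge0$ in a neighborhood of $\la^0$ with $\rho<1$, the function
$\ell$ has a unique positive zero $\theta^*$, and
\begin{equation}\label{formula}
I=2\sqrt D,\qquad
D=\frac1{h_d}\int_0^{\theta^*}\ell(\theta)\,\psi_d'(\theta)\,d\theta .
\end{equation}
\end{theorem}
The integrand is a rational function. With $\sigma^2=\sum_i\la_i\E Y_i^2$ one has
$\ell(\theta)=(1-\rho)\theta-\sigma^2\theta^2/2+O(\theta^3)$. The quadratic part
is the counterpart of the operator $\mathcal L$ in the Bellman equation of
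\cite{AC1}. It gives $I^2\sim8w_d(1-\rho)^3/(3h_d\sigma^4)$ as $\la\to\la^0$.

Consider finally one station without feedback, with $h_1\mu_1>\cdots>h_d\mu_d$.
The $c\mu$ rule, denoted $U^{c\mu}$, serves the nonempty class of least index,
preemptively. Call it {\it tail optimal} if
$y^{-1/2}\log J(U^{c\mu},T,y)\to-I$ whenever \eqref{range} holds.

\begin{theorem}\label{th3}
i. If $\mu_1\ge\cdots\ge\mu_d$ then the $c\mu$ rule is tail optimal for all
$\la\ne0$ with $\rho<1$.\\
ii. For any service rates, it is tail optimal for all $\la$ in a neighborhood of
$\la^0$ with $\rho<1$.\\
iii. If $\mu_i<\mu_j$ for some $i<j$, then for every
$\vartheta>\sqrt{\mu_i/\mu_j}$ there is $\la\ne0$ with $\rho<1$ such that, under
\eqref{range}, $\liminf y^{-1/2}\log J(U^{c\mu},T,y)\ge-\vartheta I$.
\end{theorem}
Thus the rule that minimizes the expected cost over every horizon can have a tail
exponent that is an arbitrarily small fraction of the optimal one.

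\section{Solution and analysis of the control problem}\label{sec3}

Section \ref{s31} collects properties of the Hamiltonian and of the average cost
problem. The lower and upper bounds of Theorem \ref{th1} are proved in Sections
\ref{s32} and \ref{s33}. Theorems \ref{th2} and \ref{th3} are proved in Sections
\ref{s34} and \ref{s35}.

For $F:\Z_+^d\to\R$ write
\[
\Delta_vF(x)=F((x+v)^+)-F(x),\qquad L_uF=\sum_vu_v\Delta_vF.
\]
If $u$ is feasible at $x$, this is the generator of $X$. If $F$ is nondecreasing
and $x_i=0$, row $i$ makes a nonnegative contribution to $L_uF(x)$. Hence, by
Assumption \ref{ass}.ii,
\begin{equation}\label{feas}
\text{for nondecreasing $F$, deleting the infeasible rows of $u$ does not increase
$L_uF(x)$.}
\end{equation}
Let $R=\max_{u\in\U}\sum_vu_v$. Under any control, the number of jumps by time $T$
is dominated in law by a Poisson variable of mean $RT$. Therefore, for large $T$,
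\begin{equation}\label{crude}
\E C(T)^2\le cT^4,\qquad \E[C(T);\,C(T)>cT^2]\le e^{-T}.
\end{equation}

\subsection{Basic properties}\label{s31}

Let $s_i=\sum_k\bar u_{ik}$ and $\bar P_{ik}=\bar u_{ik}/s_i$ for $i\ge1$. By
Assumption \ref{ass}.iii, $s_i>0$ and $s_i>\sum_{k\ge1}s_k\bar P_{ki}$. Hence
$\bar P=(\bar P_{ik})_{i,k\ge1}$ has spectral radius below one. Fix $K$ such that
\begin{equation}\label{K}
\beta K|x|\ge h(x)+|x|,\qquad x\in\R_+^d.
\end{equation}

\begin{lemma}\label{lem_H}
i. $H(\chi p)\le\chi H(p)$ for $\chi\in[0,1]$. There is $r_0>0$ such that
$H(p)\le-\beta|p|$ whenever $p\ge0$ and $|p|\le r_0$.\\
ii. For every $\chi\in(0,1)$ there is $\kappa_0>0$ such that
$H(\chi p+p')\le-\beta|p'|$ whenever $p,p'\ge0$, $H(p)\le0$ and
$|p'|\le\kappa_0$.
\end{lemma}
\noi{\bf Proof:}
i. Each $H_u$ is convex and vanishes at $0$. For small $p\ge0$,
$H_{\bar u}(p)\le-2\beta|p|+c|p|^2$.

ii. For $|p|\le r_0/2$ this follows from part i. Let $\vartheta=\sqrt\chi$.
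Writing $\chi p+p'$ as a convex combination of $\vartheta p$ and
$p'/(1-\vartheta)$ gives $H(\chi p+p')\le\vartheta H(\vartheta p)+c|p'|$ for
$|p'|\le1$. It thus suffices to rule out a sequence of points $p\ge0$ with
$|p|\ge r_0/2$, $H(p)\le0$ and $H(\vartheta p)\to0$.

Along such a sequence, let $u$ minimize $H_u(p)$. Put
$j(s)=\vartheta(e^s-1)-(e^{\vartheta s}-1)\ge0$. Then
\[
H(\vartheta p)\le\vartheta H(p)-\sum_ku_{0k}j(p_k),
\]
so both $H(p)$ and the last sum tend to $0$. For each $\eps>0$ there is $c_\eps$
with $e^s-1\le\eps+c_\eps j(s)$ on $\R_+$. Hence the arrival part of $H_u(p)$
tends to $0$. So does the service part, which is a minimum over $\U^s$. Compare it
with the use of row $i$ of $\bar u$ alone. With $z_i=e^{p_i}$ we get
\[
(1-o(1))z_i\le\bar P_{i0}+(\bar Pz)_i,\qquad i=1,\ldots,d.
\]
Since the spectral radius of $\bar P$ is below one, $z\le\one+o(1)$. Thus $p\to0$,
a contradiction.
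\qed

\skp

The next lemma is obtained by the vanishing discount method; see \cite{Sen}.

\begin{lemma}\label{lem_g}
The limit $\gamma$ exists. There is a nondecreasing $g:\Z_+^d\to\R_+$ with
$g(0)=0$,
\begin{equation}\label{acoe}
\min_{u\in\U}L_ug+h=\gamma,\qquad|\Delta_vg(x)|\le c\br x,\qquad
c^{-1}|x|^2-c\le g(x)\le c\br x^2 .
\end{equation}
Moreover, for large $T$, every $t\le T$ and every control,
\begin{equation}\label{typical}
\PP\big(C(t)\ge\gamma t-c\sqrt T\big)\ge c^{-1}T^{-4}.
\end{equation}
\end{lemma}
\noi{\bf Proof:}
{\bf Step 1:} For $\al>0$, iterate the map
$F\mapsto(\al+R)^{-1}(h+RF+\min_uL_uF)$, starting from $0$. This map is order
preserving and takes nondecreasing functions to nondecreasing functions. The
iterates increase, and are bounded by $c(\one\cdot x/\al+R/\al^2)$. Their limit
$g_\al$ is nondecreasing and solves $\al g_\al=h+\min_uL_ug_\al$.

Let $X^x$ be the auxiliary chain with generator $L_{\bar u}$, started at $x$. All
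these chains can be built from one random walk $S$, as $X^x=(x+S)\vee X^0$. Let
$\tau$ be the time at which $X^{\one}$ hits $0$. The origin can be reached from
every state, by routing the jobs out one at a time, and
\begin{equation}\label{foster}
L_{\bar u}|x|^2\le-4\beta|x|+c.
\end{equation}
By the Foster--Lyapunov criterion \cite[Ch.~14]{MT},
$\E\int_0^\tau\br{X^{\one}}dt<\iy$. At time $\tau$ we have $X^0=0$ and
$S\le-\one$, so $X^x(\tau)\le(x-\one)^+$. Also $X^x\le x+X^{\one}$. Dynkin's
formula and the inequality $\al g_\al\le h+L_{\bar u}g_\al$ now give
\[
g_\al(x)\le g_\al((x-\one)^+)+c\br x,
\]
uniformly in $\al$. By monotonicity, $|\Delta_vg_\al|\le c\br x$, and then
$0\le\al g_\al(0)\le c$. Along a sequence $\al\to0$, $g_\al-g_\al(0)$ converges to
a function $g$ and $\al g_\al(0)$ converges to a number. We call this number
$\gamma$; Step 2 shows that it agrees with the earlier definition.

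This proves \eqref{acoe}, apart from the lower bound on $g$. The equation shows
that each $x$ of large norm has a neighbor $(x+v)^+$ at which $g$ is smaller by at
least $|x|/c$. Take $\lfloor|x|/4\rfloor$ such steps and use $g\ge0$ to obtain the
bound. As a consequence,
\begin{equation}\label{cubic}
g(x)(h(x)-\gamma)-c'\br x^2\quad\text{is bounded below, for every constant $c'$.}
\end{equation}

\noi{\bf Step 2:} By \eqref{feas}, a feasible minimizer in \eqref{acoe} exists. It
defines a control with $\E C(t)\le\gamma t$. For the reverse bound, let $s$ be
large and put $G(x)=\int_0^{g(x)}(1-r/s)^+dr$, so that $0\le G\le s/2$. For every
$u$,
\[
L_uG\ge(1-g/s)^+(\gamma-h)-c\br x^2/s .
\]
Where $g\le s$, this and \eqref{cubic} give $L_uG+h-\gamma\ge-c/s$. Where $g>s$,
we have $h\ge\sqrt s/c$. There we also have $L_uG\ge-c$, because $\Delta_vG=0$
unless $\br x^2\le cs$. So $L_uG+h-\gamma\ge-c/s$ everywhere. With $s=\sqrt T$ we
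get $m:=\E C(t)\ge\gamma t-c\sqrt T$ for every control and $t\le T$. This
identifies $\gamma$. Finally, by the Cauchy--Schwarz inequality and \eqref{crude},
\[
1\le\E(C(t)-m+1)^+\le cT^2\,\PP(C(t)>m-1)^{1/2},
\]
which gives \eqref{typical}.
\qed

\skp

We now modify $g$ so that it becomes quadratic at infinity, at a small loss in the
average cost.

\begin{lemma}\label{lem_f}
There are constants $c_1,c_2,c$ with the following property. For every
$\eta\in(0,1]$ there is a nondecreasing $f:\Z_+^d\to\R_+$ with $f(0)=0$ and\\
(c1) $f(x)\le K|x|^2+c_2$, with equality if $|x|^2\ge c/\eta$;\\
(c2) $|\Delta_vf(x)|\le c\br x$;\\
(c3) $\min_uL_uf+h\le\gamma+c_1\eta-\min\{\eta\br x^2,\br x\}$.
\end{lemma}
\noi{\bf Proof:}
Let $f_1=g+\eta g^2$, $f_2=K|x|^2+c_2$ and $f=f_1\wedge f_2$. By \eqref{K} and
\eqref{foster}, $L_{\bar u}f_2+h\le-\br x$ outside a finite set. Choose $c_2>0$
larger than the maximum of $g+g^2$ on that set. If $u$ is a minimizer in
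\eqref{acoe}, then by \eqref{cubic},
\[
L_uf_1+h-\gamma=\eta\Big[2g(\gamma-h)+\sum_vu_v(\Delta_vg)^2\Big]
\le\eta\big(c_1-\br x^2\big).
\]
Since $L_uf(x)\le L_uf_i(x)$ whenever $f(x)=f_i(x)$, (c3) follows. The lower bound
on $g$ gives (c1). At a point where $f=f_1$ we have $\eta g^2\le f_2\le c(1+g)$.
Hence $\eta g\le c$ and $\eta\br x\le c$, so $f_1$ changes by at most $c\br x$
from that point to any lattice point within distance $2$. The same bound holds for
$f_2$ everywhere. Applying these bounds at $x$ and at $(x+v)^+$ gives (c2).
\qed

\subsection{The hitting time problem}\label{s32}

\begin{proposition}\label{lower}
Under \eqref{range}, $\liminf y^{-1/2}\log V(T,y)\ge-I$.
\end{proposition}
\noi{\bf Proof:}
We may assume $I<\iy$. Fix $\eps\in(0,1)$ and define $n$ by
$(1-\eps)n^2=(1+\eps)y$. Put $t_T=T\wedge n^{3/2}$ and $\al=(n/t_T)^{1/2}$. Then
$t_T=o(y)$, $\al\to0$ and $\al t_T/n\to\iy$. We first bound the probability of a
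large cost in the last $t_T$ units of time, in terms of a discounted hitting time
problem. We then show that a limit of its value belongs to $\calS$.

\skp\noi{\bf Step 1:} Let $h_n=h\wedge n^2$. There is a unique
$W:\Z_+^d\times\Z\to[0,1]$ such that $W(\cdot,k)=1$ for $k\ge n^2$ and
\begin{equation}\label{W}
\al W(\xi,k)=\min_uL_uW(\xi,k)+h_n(\xi)\big[W(\xi,k+1)-W(\xi,k)\big],\qquad k<n^2 .
\end{equation}
Indeed, add $(R+n^2)W(\xi,k)$ to both sides and divide by $\al+R+n^2$. The result
is a fixed point equation for a contraction. This contraction preserves
monotonicity in $(\xi,k)$, because $h_n$ is nondecreasing and at most $n^2$. So
$W$ is nondecreasing.

Given a control, let $\Pi$ be an independent unit Poisson process. Put $t_0=T-t_T$
and $Z(t)=\Pi(\int_{t_0}^th_n(X)ds)$. By \eqref{W},
$e^{-\al(t-t_0)}W(X(t),Z(t))$ is a submartingale for $t\ge t_0$, until $Z$ reaches
$n^2$. Hence, given the past at time $t_0$, the event $Z(T)\ge n^2$ has
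probability at least $W(0,0)-e^{-\al t_T}$. On this event, either
$C(T)-C(t_0)\ge(1+\eps)y$ or $\Pi((1-\eps)n^2)\ge n^2$. Now apply \eqref{typical}
at time $t_0$, and note that $\gamma t_T+c\sqrt T\le\eps y$ for large $T$. We
obtain
\begin{equation}\label{VW}
V(T,y)\ge c^{-1}T^{-4}\big(W(0,0)-e^{-\al t_T}-e^{-n^2/c}\big).
\end{equation}

\noi{\bf Step 2:} Fix $M>I$ and put $\hat W(\xi,k)=W(\xi^+,k)+e^{-nM}$ on
$\Z^d\times\Z$. Since $(\xi+v)^+\le(\xi^++v)^+$, at every point of $\Z^d\times\Z$
we have
\begin{equation}\label{free}
\min_u\sum_vu_v\Big(\frac{\hat W(\xi+v,k)}{\hat W(\xi,k)}-1\Big)
+h_n(\xi^+)\Big(\frac{\hat W(\xi,k+1)}{\hat W(\xi,k)}-1\Big)\le\al .
\end{equation}
Let $\Phi^T(\xi/n,k/n^2)=n^{-1}\log\hat W(\xi,k)$. Let $\Phi(x,z)$ be the lower
limit of $\Phi^T(x',z')$ as $T\to\iy$ and the lattice point $(x',z')$ tends to
$(x,z)$. Then $\Phi$ is lower semicontinuous and nondecreasing, takes values in
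$[-M,0]$, vanishes for $z>1$, and satisfies $\Phi(x,z)=\Phi(x^+,z)$.

Let $(p,q)$ be a subgradient at $(x,z)$, with test function $\phi$. We may assume
that the local minimum is strict. By the standard property of half-relaxed limits
\cite{BP}, along a sequence $T\to\iy$ the functions $\Phi^T-\phi$ have minima,
over the lattice points of a fixed ball about $(x,z)$, at points converging to
$(x,z)$. At these points the two ratios in \eqref{free} are at least
$e^{p\cdot v+o(1)}$ and $1+(q+o(1))/n$, respectively. Moreover,
$h_n(\xi^+)/n\to h(x^+)$. In the limit we obtain \eqref{isaacs}.

Thus $\Phi\in\calS$, and
\[
\liminf n^{-1}\log\big(W(0,0)+e^{-nM}\big)\ge\Phi(0,0)\ge-I .
\]
Since $M>I$, the term $e^{-nM}$ can be dropped. Substitute in \eqref{VW} and let
$\eps\to0$.
\qed

\subsection{Optimal strategy}\label{s33}

\begin{proposition}\label{upper}
Let $\Phi\in\calS$, $\eps\in(0,1)$ and $\chi=1-\eps$. Under \eqref{range} there are
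controls $U^T$, of the form stated in Theorem \ref{th1}, with
\[
\limsup y^{-1/2}\log J(U^T,T,y)\le\chi^{3/2}(1+2\eps)^{-1/2}\,\Phi(0,0).
\]
\end{proposition}
\noi{\bf Proof:}
Let $M>0$ be a bound on $|\Phi|$, and put $Q=2M/\eps$. With $\kappa_0$ from Lemma
\ref{lem_H}, fix $s>0$ such that $2Q\sqrt{Ks}\le\kappa_0$. Then fix $\del>0$ such
that $Kd\del^2<s$ and
\begin{equation}\label{hdel}
h((x-3\del\one)^+)\ge\chi h(x)\qquad\text{whenever } x\ge0,\ K|x|^2\ge s/2 .
\end{equation}
This is possible because $h$ is homogeneous, continuous and positive off the
origin. One more smallness condition on $\del$, involving only $Q$ and the model,
is imposed in Case 1 below.

\skp\noi{\bf Step 1: Regularization.} Define
\[
\Phi_\del(x,z)=\min_{x',z'}\Big\{\Phi(x',z')+\frac M{\del^2}|x-2\del\one-x'|^2
+\frac M{\eps^2}(z-z')^2\Big\}.
\]
This function is nondecreasing, takes values in $[-M,0]$, and satisfies
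$\Phi_\del(0,0)\le\Phi(0,0)$. A minimizer satisfies $|x-2\del\one-x'|\le\del$ and
$|z-z'|\le\eps$. Hence $\Phi_\del=0$ for $z>1+\eps$. If $x_i\le2\del$ then the
optimal $x'_i$ is $x_i-2\del$, because $\Phi$ is constant and smallest in
$x_i'\le0$. Consequently
\begin{equation}\label{flat}
\Phi_\del(x,z)=\Phi_\del(x\vee2\del\one,z).
\end{equation}
Given a minimizer, put $p=2M(x-2\del\one-x')/\del^2$ and $q=2M(z-z')/\eps^2$. Then
$(p,q)$ is a subgradient of $\Phi$ at $(x',z')$. By monotonicity and
\eqref{isaacs},
\begin{equation}\label{pq}
p\ge0,\quad |p|\le2M/\del,\quad0\le q\le Q,\quad H(p)+q\,h((x-3\del\one)^+)\le0 .
\end{equation}
Using $(x',z')$ as a competitor at other points gives
\begin{equation}\label{semi}
\Phi_\del(x+a,z+b)\le\Phi_\del(x,z)+p\cdot a+qb+M|a|^2/\del^2+Mb^2/\eps^2 .
\end{equation}

\noi{\bf Step 2: The control.} Define $n$ by $(1+2\eps)n^2=\chi y$, and let
$\eta=1\wedge(y/(nT))^{1/2}$. Since $T=o(n^3)$,
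\[
\eta n\to\iy,\qquad \eta T=o(y).
\]
Take $f$ from Lemma \ref{lem_f}. Put $\gamma_T=\gamma+c_1\eta$ and
$\zeta(t)=C(t)-\gamma_Tt$, and define
\[
\Psi(\xi,\zeta)=\chi n\,\Phi_\del\Big(\frac\xi n,\
\frac{\chi}{n^2}\big[\zeta+(f(\xi)\wedge sn^2)\big]\Big),
\qquad\xi\in\Z_+^d,\ \zeta\in\R .
\]
Let $u_T(\xi,\zeta)$ be a Borel choice of a feasible minimizer of
$L_ue^{\Psi(\cdot,\zeta)}(\xi)$, and let $U^T$ be the corresponding control. Since
$\Psi$ is nondecreasing in $\xi$, \eqref{feas} shows that $u_T$ minimizes over all
of $\U$.

\skp\noi{\bf Step 3: The drift estimate.} Let $\calD\Psi$ be the right derivative
at $t=0$ of $\Psi(\xi,\zeta+t(h(\xi)-\gamma_T))$. It exists because $\Phi_\del$ is
semiconcave. We claim that for large $T$ and all $(\xi,\zeta)$,
\begin{equation}\label{drift}
\min_u\sum_vu_v\big(e^{\Delta_v\Psi}-1\big)+\calD\Psi\le c\br\xi/n^2 .
\end{equation}
Let $x=\xi/n$, and let $(p,q)$ correspond to the argument of $\Phi_\del$ in
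$\Psi(\xi,\zeta)$. Put $\hat q=\chi^2q$, and let $\iota$ be $1$ if $f(\xi)<sn^2$
and $0$ otherwise. Then $\Delta_v(f\wedge sn^2)\le\iota\Delta_vf$ at $\xi$. By
\eqref{flat}, we may replace $(\xi+v)^+$ by $\xi+v$ in the first argument of
$\Phi_\del$. Monotonicity, \eqref{semi} and (c2) give
\begin{equation}\label{incr}
\Delta_v\Psi\le\Big[\chi p\cdot v+\frac cn\Big]
+\iota\Big[\frac{\hat q}n\Delta_vf+\frac{c\br\xi^2}{n^3}\Big],
\qquad
\calD\Psi\le\frac{\hat q}n\big(h(\xi)-\gamma_T\big).
\end{equation}

{\it Case 1: $x\le\del\one$.} For large $T$, (c1) gives $\iota=1$. By
\eqref{flat}, the jump of the first argument has no effect, so the first bracket
in \eqref{incr} can be omitted. Also $\br\xi\le2\sqrt d\,\del n$. If $\del$ is
small, the second bracket is at most $1$ in absolute value. Using
$e^t-1\le t+t^2$ for $|t|\le1$ and the minimizer in (c3), we bound the left side
of \eqref{drift} by
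\[
\frac{\hat q}n\Big[-\min\{\eta\br\xi^2,\br\xi\}+\frac{c_3Q\br\xi^2}n\Big]
+\frac{c\br\xi}{n^2},
\]
where $c_3$ depends only on the model. The bracket is nonpositive once
$2\sqrt d\,c_3Q\del\le1$ and $\eta n\ge c_3Q$. This proves \eqref{drift} in Case 1.

{\it Case 2: $x\not\le\del\one$.} Now $|\xi|>\del n$. For large $T$, (c1) gives
$f(\xi)=K|\xi|^2+c_2$ and $\Delta_vf\le2K\xi\cdot v+2K$. Put $p'=2K\hat qx$. If
$\iota=1$ then $K|x|^2<s$, so $|p'|\le\kappa_0$. Thus $\chi p+\iota p'$ is
bounded, and by \eqref{incr} the left side of \eqref{drift} is at most
\[
H(\chi p+\iota p')+\hat q\,h(x)+c/n .
\]
Since $1/n\le c\br\xi/n^2$, it suffices to show that the first two terms have a
nonpositive sum. If $\iota=1$, this follows from Lemma \ref{lem_H}.ii, because
$H(p)\le0$ by \eqref{pq} and $\hat qh(x)\le\beta|p'|$ by \eqref{K}. If $\iota=0$,
then $K|x|^2\ge s/2$ for large $T$. By Lemma \ref{lem_H}.i, \eqref{hdel} and
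\eqref{pq},
\[
H(\chi p)+\hat qh(x)\le\chi\big[H(p)+q\,h((x-3\del\one)^+)\big]\le0 .
\]

\noi{\bf Step 4: Conclusion.} By \eqref{drift}, under $U^T$ the process
\[
\exp\Big\{\Psi(X(t),\zeta(t))-\frac c{n^2}\int_0^t\br{X}ds\Big\}
\]
is a bounded supermartingale. Its initial value is at most $e^{\chi n\Phi(0,0)}$.
Let $\tau$ be the first time at which $\zeta=y-c_1\eta T$. If
$C(T)\ge\gamma T+y$ then $\tau\le T$. On $\{\tau\le T\}$, for large $T$, we have
$\chi\zeta(\tau)/n^2>1+\eps$, and hence $\Psi(X(\tau),\zeta(\tau))=0$. On the same
event, $\int_0^\tau\br Xds\le c(T+C(\tau))\le c(T+y)$. Optional stopping gives
\[
J(U^T,T,y)\le\exp\big\{\chi n\Phi(0,0)+c(T+y)/n^2\big\}.
\]
The last term in the exponent is $o(n)$, and the result follows.
\qed

\skp\noi{\bf Proof of Theorem \ref{th1}:}
The limit and its attainment follow from Propositions \ref{lower} and \ref{upper}
and a diagonal argument. It remains to show $0<I<\iy$.

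Let $\Phi=\eps\min\{0,\ z^++K|x^+|^2-1\}$, where $0<2\eps\sqrt K\le r_0$. Where
$\Phi=0$, the only possible subgradient is $0$. Elsewhere $p=2\eps Kx^+$,
$|p|\le r_0$ and $q\le\eps$. So \eqref{isaacs} follows from Lemma \ref{lem_H}.i
and \eqref{K}. Hence $\Phi\in\calS$ and $I\ge\eps$.

Next take $y=n^2=T^{3/2}$, and let $a=d^{-1}\min_{u\in\U}\sum_ku_{0k}>0$. Consider
the event that $N_v(an)\ge mn$ for all arrival jumps $v$, and $N_v(2Rn)=0$ for all
other jumps. For fixed $m$, its probability is at least $e^{-cn}$. On this event,
under any control, at least $mn$ jobs are present throughout $[n,2n]$. If $m$ is
large enough, then $C(T)\ge\gamma T+y$ for large $T$. Hence $I<\iy$.
\qed

\subsection{Explicit solution for a single bottleneck}\label{s34}

We need two estimates. The first is the truncation argument that goes back to
\cite{Nag}.

\begin{lemma}\label{lem_N}
Let $A>0$ and let $\xi_k$ be adapted to a filtration $\mathcal G_k$. Assume
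$\E[\xi_k|\mathcal G_{k-1}]\le0$ and
$\E[\xi_k^2\exp\{A(\xi_k^+)^{1/2}\}|\mathcal G_{k-1}]\le c$. Then under
\eqref{range},
\[
\limsup y^{-1/2}\log\PP\Big(\max_{m\le3RT}\sum_{k\le m}\xi_k\ge y\Big)\le-A.
\]
\end{lemma}
\noi{\bf Proof:}
The probability that $\xi_k>y$ for some $k\le3RT$ is at most $cTe^{-A\sqrt y}$.
With $\kappa=A/\sqrt y$ one has
$e^{\kappa(\xi\wedge y)}\le1+\kappa\xi+\kappa^2\xi^2\exp\{A(\xi^+)^{1/2}\}$. So
$\exp\{\kappa\sum_{k\le m}(\xi_k\wedge y)-cm/y\}$ is a supermartingale. The
maximal inequality bounds the remaining probability by $e^{-A\sqrt y+cT/y}$, and
$T/y=o(\sqrt y)$.
\qed

\begin{lemma}\label{lem_exc}
Let $\ell$ be continuous on $[0,r^*]$, with integral $D$, and let
$D'=D-\eps r^*>0$. Consider a feasible stationary feedback $u(x)$ and a finite set
$F\ni0$. Suppose that $\omega(r,x)\ge0$ is $C^1$ in $r$ and that, for $x\notin F$
and $r\in[0,r^*]$,
\begin{equation}\label{omega}
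\partial_r\omega\ge h(x)-c,\qquad
\sum_vu_v(x)\big(e^{\Delta_v\omega}-1\big)\le-\ell(r)+\eps .
\end{equation}
Then from each initial state the hitting time $\tau$ of $F$ has an exponential
tail, and $\PP(C(\tau)\ge y)=O(e^{-A\sqrt y})$ for every $A<2\sqrt{D'}$. Moreover,
from the empty state and for $y=aT^{3/2}$, $a>0$,
\begin{equation}\label{32}
\limsup y^{-1/2}\log\PP(C(T)\ge y)\le-2\sqrt{D'} .
\end{equation}
In particular, $I\ge2\sqrt{D'}$.
\end{lemma}
\noi{\bf Proof:}
For an integer $m\ge1$, let $\kappa=r^*/m$ and $r(t)=\kappa(m-t)$. By
\eqref{omega},
\[
\exp\Big\{\omega(r(t),X(t))+\kappa(C(t)-ct)+\int_0^t[\ell(r(s))-\eps]ds\Big\}
\]
is a supermartingale up to time $\tau\wedge m$. Its initial value does not depend
on $m$. On $\{\tau>m-1\}$ its final value is at least
$c^{-1}\exp\{\kappa C(\tau\wedge m)+mD'/r^*\}$. This gives the exponential tail of
$\tau$, as well as
\[
\PP\big(m-1<\tau\le m,\ C(\tau)\ge y\big)\le c\exp\{-r^*y/m-mD'/r^*\}.
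\]
For $0<D''<D'$, use $r^*y/m+mD''/r^*\ge2\sqrt{D''y}$ and sum over $m$. This bounds
the tail of $C(\tau)$.

The cost $C(T)$ is at most $cT$ plus the costs of the excursions from $F$ that
start by time $T$. These start in a fixed finite set. Their number exceeds $3RT$
with probability at most $e^{-T/c}$. Apply Lemma \ref{lem_N} to their costs, less
a constant that bounds their conditional means. Since $T=o(y)$, \eqref{32}
follows. The last assertion then follows from Theorem \ref{th1}.
\qed

\skp\noi{\bf Proof of Theorem \ref{th2}:}
Write $H_b$ for the function $H_u$ associated with $b\in\R^d$. Its gradient is
affine in $b$, and $\nabla H_b(0)=\la+Bb$, where
$B=(P^\top-\mathrm{Id})\,\mathrm{diag}(\mu)$ is invertible. The variables $Y_i$ are
of phase type, so $\psi$ is analytic near $0$. With $\psi_0=0$, conditioning on
the first step gives
$\mu_i\sum_kP_{ik}(e^{\psi_k-\psi_i}-1)=-\theta1_{\{i\in\calB\}}$. Therefore
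\begin{equation}\label{ridge}
H_b(\psi(\theta))=-\ell(\theta)+\theta\Big(1-\sum_{i\in\calB}b_i\Big),
\qquad w\cdot Bb=-\sum_{i\in\calB}b_i .
\end{equation}
We have $\ell(0)=0$, $\ell'(0)=1-\rho$, and $\ell''\le-\sigma^2$ for $\theta\ge0$.
So for $\la$ near $\la^0$ there is a unique positive zero, and
$\theta^*\le2(1-\rho)/\sigma^2$.

From now on we regard $\psi$ and $\ell$ as functions of
$r=\psi_d(\theta)/h_d\in[0,r^*]$, where $r^*=\psi_d(\theta^*)/h_d$. Then
$D=\int_0^{r^*}\ell(r)dr$, $\psi_d(r)=h_dr$, and $r^*\to0$ as $\la\to\la^0$. The
derivative of $\psi$ at $r=0$ is $\hat w=(h_d/w_d)w$. It satisfies $\hat w_d=h_d$
and $\hat w_i<h_i$ for $i<d$. All $O(\cdot)$ terms below are uniform in $\la$ near
$\la^0$ and in the parameters $N$ and $\eps$.

\skp\noi{\bf Step 1: $I\ge2\sqrt D$.} We use a policy with safety stocks of size
$N$, in the spirit of \cite{BW}. Let $p_i(r,\cdot)$ be the continuous piecewise
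linear function on $\R$, with knots $0,N,2N$, that equals $0$ on $(-\iy,0]$,
$\psi_i(r)$ at $N$, and $h_ir$ on $[2N,\iy)$. Define $\pi_i(\cdot)$ in the same
way, with the values $0,\hat w_i,h_i$. Write $p=(p_i(r,x_i))$ and
$\pi=(\pi_i(x_i))$. Note that $\psi_i\equiv0$ if $\hat w_i=0$. It follows that
\begin{equation}\label{ppi}
p_i-\psi_i(r)=r(\pi_i-\hat w_i)(1+O(r)),\qquad i=1,\ldots,d.
\end{equation}
Put
\[
\omega(r,x)=\sum_i\int_0^{x_i}p_i(r,s)ds,\qquad F=\{x\in\Z_+^d:\max_ix_i<2N\}.
\]
Then $\omega$ is nonnegative and nondecreasing in $x$. It satisfies the first
inequality of \eqref{omega}, and $\Delta_v\omega=p\cdot v+O(1/N)$.

For $x\notin F$, $\pi$ lies in the compact set
$\Sigma=\{\pi\ge0:\max_i\pi_i/h_i=1\}$. This set meets the line $\R w$ only at
$\hat w$. Near $\hat w$ it lies in the hyperplane $\pi_d=h_d$, which is transversal
to that line. Hence the projection $\pi^\perp$ of $\pi$ on $w^\perp$ satisfies
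$|\pi^\perp|\ge c_4|\pi-\hat w|$ on $\Sigma$, for some $c_4>0$. Define $b=b(x)$ by
\[
\la+Bb=-\frac{1-\rho}{w_d}\,e_d-\del_0\frac{\pi^\perp}{|\pi^\perp|},
\]
omitting the last term if $\pi^\perp=0$. By \eqref{ridge},
$\sum_{i\in\calB}b_i=1$. If $\del_0>0$ is fixed small enough and $\la$ is near
$\la^0$, then $b$ is close to the nominal allocation of $\la^0$, and so it is an
allowed allocation. Taylor expansion about $\psi(r)$, \eqref{ridge} and \eqref{ppi}
give
\begin{align*}
H_b(p)&=-\ell(r)+r\big[(\la+Bb)\cdot(\pi-\hat w)+O(r|\pi-\hat w|)\big]\\
&\le-\ell(r)+r|\pi-\hat w|\big[(1-\rho)/w_d-c_4\del_0+O(r^*)\big].
\end{align*}
The last bracket is negative for $\la$ in a neighborhood of $\la^0$ that does not
depend on $N$. Use the allocation $b(x)$ outside $F$, withholding effort from
empty classes, and any feasible allocation in $F$. By \eqref{feas}, \eqref{omega}
holds with $\eps=O(1/N)$. Apply Lemma \ref{lem_exc} and let $N\to\iy$.

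\skp\noi{\bf Step 2: $I\le2\sqrt D$.} We exhibit a behavior of the primitives that
is costly under every control. This is analogous to the saddle point property in
\cite{AC1}. Let $\kappa=\sqrt D$, $S=r^*/\kappa$, $r(t)=\kappa(S-t)$ and
$p(t)=\psi(r(t))$ for $t\in[0,S]$. Define $b(t)$ by the linear equation
\[
\nabla H_{b(t)}(p(t))=-\ell'(r(t))\,e_d/h_d .
\]
As $\la\to\la^0$, $b(t)$ tends uniformly to the nominal allocation, so its entries
are positive. Differentiate \eqref{ridge} in $r$, with $b$ fixed, and use
$\psi_d'=h_d$. This shows $\sum_{i\in\calB}b_i(t)=1$. The path
$x^*(t)=\ell(r(t))e_d/(\kappa h_d)$ vanishes at $0$ and at $S$, and satisfies
\[
\dot x^*=\nabla H_b(p),\qquad\int_0^Sh\cdot x^*dt=D/\kappa^2=1 .
\]
Let $u^*(t)$ be the rate matrix associated with $b(t)$. Define $\varphi_v$ on
$\R_+$ by
\[
\varphi_v\Big(\int_0^tu_v^*ds\Big)=\int_0^tu^*_ve^{p\cdot v}ds,\qquad t\le S,
\]
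and continue it with slope one. All its slopes are $1+O(r^*)$. Let $E_n$ be the
event that $|n^{-1}N_v(n\,\cdot)-\varphi_v|<\eps$ on $[0,RS]$ for all $v$. By the
sample path large deviation lower bound for Poisson processes \cite{SW},
$\limsup-n^{-1}\log\PP(E_n)$ is at most
\[
\sum_v\int l(\dot\varphi_v)=\int_0^S\big[p\cdot\dot x^*-H_b(p)\big]dt
=\kappa\int_0^Sh\cdot x^*dt+\int_0^S\ell(r(t))dt=\kappa+\frac D\kappa=2\sqrt D .
\]

Take any control and $t\le S$. Let $n(\int_0^tb_ids+\del_i)$ be the time it
devotes to class $i$ during $[0,nt]$. Then $\sum_{i\in\calB}\del_i\le0$, that is,
$w\cdot B\del\ge0$. On $E_n$,
\[
\xi:=n^{-1}X(nt)-x^*(t)=B\del+O(r^*|\del|+\eps).
\]
Since $B$ is invertible and $r^*$ is small, this implies
$w\cdot\xi\ge-c_5(r^*\sum_i|\xi_i|+\eps)$, with $c_5$ uniform in $\la$. Moreover,
$\xi_i\ge0$ for $i<d$. If $\xi_d\ge0$ then $h\cdot\xi\ge0$. Otherwise,
\[
(w_d-c_5r^*)|\xi_d|\le\sum_{i<d}(w_i+c_5r^*)\xi_i+c_5\eps .
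\]
For $\la$ near $\la^0$ we have $h_d(w_i+c_5r^*)\le h_i(w_d-c_5r^*)$ for all $i<d$.
So $h\cdot\xi\ge-c\eps$ in both cases, and $C(nS)\ge(1-c\eps)n^2$ on $E_n$. Take
$y=T^{3/2}$ and $(1-c\eps)n^2=\gamma T+y$, so that $nS\le T$ for large $T$. Then
$V(T,y)\ge\PP(E_n)$. Apply Theorem \ref{th1} and let $\eps\to0$.
\qed

\subsection{Further properties: the $c\mu$ rule}\label{s35}

\noi{\bf Proof of Theorem \ref{th3}:}
i. Let $m=\gamma T+y-2$. Choose a nondecreasing convex $C^1$ function $\phi$ with
$0\le\phi(z)\le(z-m)^+$ and $\phi(m+2)\ge1$. By Proposition \ref{icx} and
\eqref{crude}, for every control $U$,
\[
J(U^{c\mu},T,y)\le\E^{c\mu}\phi(C(T))\le\E^U\phi(C(T))\le cT^2J(U,T,y-2)+e^{-T}.
\]
Take the infimum over $U$. Since $\log T=o(\sqrt y)$ and $\sqrt y=o(T)$, the claim
follows from Theorem \ref{th1}.

\skp\noi
ii. Keep the notation of the previous proof; now $w_i=1/\mu_i$. Let
$w'=w-w_de_d$, $F=\{0\}$ and
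\[
\omega(r,x)=\psi(r)\cdot x+rh_1\mu_1\sqrt{(w'\cdot x)^2+N^2}.
\]
Then $\partial_r\omega\ge h_dx_d+h_1\mu_1w'\cdot x\ge h\cdot x$. For feasible
jumps, $\Delta_v\omega=(\psi(r)+aw')\cdot v+O(1/N)$, where $0\le a\le h_1\mu_1r$,
and $a=0$ if $w'\cdot x=0$. Let $b$ be the allocation of the $c\mu$ rule at
$x\ne0$. If $w'\cdot x>0$ then a class $i<d$ is served, so
$(\la+Bb)\cdot w'\le-\la_d/\mu_d$. By \eqref{ridge}, for $\la$ near $\la^0$,
\[
H_b(\psi(r)+aw')\le-\ell(r)+a\big[-\la_d/\mu_d+O(r^*)\big]\le-\ell(r).
\]
The rule does not depend on $N$. Hence, by Lemma \ref{lem_exc}, the cost of a busy
period has a tail $O(e^{-A\sqrt y})$ for every $A<2\sqrt D=I$.

Let $\tau_k$ and $C_k$ be the length and the cost of the $k$th cycle between
entrances to $0$. The $c\mu$ rule has average cost $\gamma$, by Proposition
\ref{icx} with linear $\phi$. So the i.i.d.\ variables $\xi_k=C_k-\gamma\tau_k$ are
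centered. If $T$ lies in cycle $m$, then
$C(T)-\gamma T\le\sum_{k\le m}\xi_k+\gamma\tau_m$. Outside an event of probability
at most $e^{-T/c}+cTe^{-y^{3/4}/c}$, we have $m\le3RT$ and $\tau_m\le y^{3/4}$.
Lemma \ref{lem_N} and Theorem \ref{th1} complete the proof.

\skp\noi
iii. Fix a small $\eps>0$. Let only classes $i$ and $j$ have arrivals. Take
$\la_j=e^{-L}$, where $L\ge2\mu_i/\eps$ is so large that $\la_j<\mu_i$. The rate
$\la_i>0$ will be chosen small, given $L$.

We first bound $I$ from below, by giving priority to class $j$. This class is then
an M/M/1 queue. Lemma \ref{lem_exc} applies to it at any load below one, with
$\omega=h_jrx$, $F=\{0\}$, no error term, and
\[
D=D_j:=\frac1{h_j}\int_0^{\log(\mu_j/\la_j)}
\big[\mu_j(1-e^{-p})-\la_j(e^p-1)\big]dp\ \sim\ \frac{\mu_jL}{h_j},
\qquad L\to\iy.
\]
Suppose that class $i$ incurs a cost of at least $y$ during a busy period of the
system. Then for any $m$, either the period is longer than $m\sqrt y$, or at least
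$\sqrt y/(h_im)-1$ class-$i$ jobs arrive during its first $m\sqrt y$ units of
time. The length of the period has an exponential tail, uniformly in small
$\la_i$. Take $m$ large and then $\la_i$ small. By the Chernoff bound, this cost
has a tail $O(e^{-A\sqrt y})$ with $A$ as large as we please. Now let $y=T^{3/2}$.
Apply Lemma \ref{lem_N} to the centered class-$i$ costs at level $\eps y$, and
\eqref{32} to class $j$ at level $(1-\eps)y$. The centering contributes
$O(T)=o(y)$. For small $\la_i$, Theorem \ref{th1} gives
\begin{equation}\label{Ij}
I\ge2\sqrt{(1-\eps)D_j}.
\end{equation}

Now use the $c\mu$ rule, with any $y$ satisfying \eqref{range}. Put
$y'=(1+\eps)y/(1-\eps)$, $t=(Ly'/(\mu_ih_j))^{1/2}$ and $k=\lceil\mu_it/L\rceil$.
For large $T$, $k\le\eps t$. Consider the following event in the last $t+1$ units
of time: a class-$i$ job arrives during the first unit, no class-$i$ service is
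completed, and exactly $k$ class-$j$ jobs arrive during the $\eps t$ units that
follow the first. Given the past, its probability is at least
\[
c^{-1}e^{-\mu_it}\,e^{-\la_j\eps t}(\la_j\eps t/k)^k\ge c^{-1}e^{-(2+\eps)\mu_it}.
\]
On this event the $k$ jobs are not served, and they incur a cost of at least
$h_jk(1-\eps)t\ge(1+\eps)y$. Combining this with \eqref{typical} at time $T-t-1$
gives
\[
\liminf y^{-1/2}\log J(U^{c\mu},T,y)\ge
-(2+\eps)\Big(\frac{(1+\eps)\mu_iL}{(1-\eps)h_j}\Big)^{1/2}.
\]
Compare with \eqref{Ij}, taking $\eps$ small and then $L$ large.
\qed

\appendix
\section{Appendix}

\subsection*{Convex functions of the cost under the $c\mu$ rule}

For linear $\phi$ the following result is classical \cite{BVW}. Conditions of
agreement between costs and service times are familiar from stochastic order
results in scheduling; see \cite{CY}. We prove the version that is needed here.

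\begin{proposition}\label{icx}
In the setting of Theorem \ref{th3}, let $\phi$ be nondecreasing, convex and
$C^1$, with bounded derivative. If $\phi$ is linear or $\mu_1\ge\cdots\ge\mu_d$,
then the $c\mu$ rule minimizes $\E\phi(C(T))$.
\end{proposition}
\noi{\bf Proof:}
Let $F(t,x,z)=\E_x\phi(z+C(t))$ under the $c\mu$ rule, with initial state $x$. We
suppress $t$ and $z$. Two copies of the system driven by the same arrival and
service clocks remain ordered. So $F$ and $F_z$ are nondecreasing in $x$, and
$F_z\ge0$. For $x_i\ge1$ let $G_i(x)=\mu_i[F(x)-F(x-e_i)]\ge0$. Let $k(x)$ be the
least nonempty class, $G=G_{k(\cdot)}$, and $G(0)=0$. With $\mathcal A$ the
generator of the arrivals,
\[
F_t=(h\cdot x)F_z+\mathcal AF-G .
\]
It suffices to show that $\Gamma_{ij}:=G_i-G_j\ge0$ when $i<j$ and $x_i,x_j\ge1$.
Indeed, $F(T-t,X(t),C(t))$ is then a submartingale under every control.

Taking differences in the last equation gives
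\[
\partial_t\Gamma_{ij}=(h\cdot x-h_j)\partial_z\Gamma_{ij}+\mathcal A\Gamma_{ij}
+\Sigma_1+\Sigma_2,
\]
where
\begin{align*}
\Sigma_1&=(h_i\mu_i-h_j\mu_j)F_z(x-e_i)+h_j(\mu_i-\mu_j)\big[F_z(x)-F_z(x-e_i)\big],\\
\Sigma_2&=\mu_j\big[G(x)-G(x-e_j)\big]-\mu_i\big[G(x)-G(x-e_i)\big].
\end{align*}
Under either hypothesis, $\Sigma_1\ge0$. Let $k=k(x)$, and note that
$k(x-e_j)=k$. We use the symmetry
$\mu_m[G_k(x)-G_k(x-e_m)]=\mu_k[G_m(x)-G_m(x-e_k)]$, valid when $x\ge e_k+e_m$. If
$k(x-e_i)=k$, it gives
\[
\Sigma_2=\mu_k\big[\Gamma_{ij}(x-e_k)-\Gamma_{ij}(x)\big].
\]
Otherwise $k=i$ and $x_i=1$. With $i'=k(x-e_i)\le j$ and $\Gamma_{jj}=0$, it then
gives
\[
\Sigma_2=\mu_i\big[\Gamma_{i'j}(x-e_i)-\Gamma_{ij}(x)\big].
\]
Thus, for fixed $j$, $\Gamma$ solves the backward equation of a Markov process in
$(x,z,i)$ with bounded jump rates, absorbed when $i=j$, with source
$\Sigma_1\ge0$. It has polynomial growth, and it vanishes at $t=0$ and at
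absorption. By Dynkin's formula, $\Gamma_{ij}\ge0$.
\qed

\footnotesize
\begin{thebibliography}{99}\itemsep0em

\bibitem{AB} R.~Atar and A.~Biswas. Control of the multiclass G/G/1 queue in the
moderate deviation regime. {\it Ann. Appl. Probab.} 24, 2014.

\bibitem{AC1} R.~Atar and A.~Cohen. A differential game for a multiclass queueing
model in the moderate-deviation heavy-traffic regime. {\it Math. Oper. Res.} 41,
2016. arXiv:1412.6773.

\bibitem{AC2} R.~Atar and A.~Cohen. Asymptotically optimal control for a
multiclass queueing model in the moderate deviation heavy traffic regime.
{\it Ann. Appl. Probab.} 27, 2017.

\bibitem{ADS} R.~Atar, P.~Dupuis and A.~Shwartz. An escape-time criterion for
queueing networks: asymptotic risk-sensitive control via differential games.
{\it Math. Oper. Res.} 28, 2003.

\bibitem{AGS} R.~Atar, A.~Goswami and A.~Shwartz. On the risk-sensitive cost for a
Markovian multiclass queue with priority. {\it Electron. Commun. Probab.} 19, 2014.

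\bibitem{AS} R.~Atar and S.~Saha. Optimality of the generalized $c\mu$ rule in the
moderate deviation regime. {\it Queueing Syst.} 87, 2017.

\bibitem{BP} G.~Barles and B.~Perthame. Discontinuous solutions of deterministic
optimal stopping time problems. {\it RAIRO Mod\'el. Math. Anal. Num\'er.} 21, 1987.

\bibitem{BBRZ} M.~Bazhba, J.~Blanchet, C.-H.~Rhee and B.~Zwart. Sample-path large
deviations for unbounded additive functionals of the reflected random walk.
arXiv:2003.14381.

\bibitem{BW} S.~L.~Bell and R.~J.~Williams. Dynamic scheduling of a system with two
parallel servers in heavy traffic with resource pooling: asymptotic optimality of
a threshold policy. {\it Ann. Appl. Probab.} 11, 2001.

\bibitem{BGM} J.~Blanchet, P.~W.~Glynn and S.~Meyn. Large deviations for the
empirical mean of an M/M/1 queue. {\it Queueing Syst.} 73:425--446, 2013.

\bibitem{BVW} C.~Buyukkoc, P.~Varaiya and J.~Walrand. The $c\mu$ rule revisited.
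{\it Adv. Appl. Probab.} 17, 1985.

\bibitem{CY} C.-S.~Chang and D.~D.~Yao. Rearrangement, majorization and stochastic
scheduling. {\it Math. Oper. Res.} 18, 1993.

\bibitem{CLSS} F.~H.~Clarke, Yu.~S.~Ledyaev, E.~D.~Sontag and A.~I.~Subbotin.
Asymptotic controllability implies feedback stabilization. {\it IEEE Trans.
Automat. Control} 42, 1997.

\bibitem{DM} K.~R.~Duffy and S.~P.~Meyn. Large deviation asymptotics for busy
periods. {\it Stoch. Syst.} 4:300--319, 2014.

\bibitem{DW} P.~Dupuis and H.~Wang. Subsolutions of an Isaacs equation and
efficient schemes for importance sampling. {\it Math. Oper. Res.} 32, 2007.

\bibitem{Meyn} S.~P.~Meyn. Large deviation asymptotics and control variates for
simulating large functions. {\it Ann. Appl. Probab.} 16, 2006.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie. {\it Markov Chains and Stochastic
Stability}. Springer, 1993.

\bibitem{Nag} A.~V.~Nagaev. Integral limit theorems taking large deviations into
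account when Cram\'er's condition does not hold, I, II. {\it Theory Probab. Appl.}
14, 1969.

\bibitem{Sen} L.~I.~Sennott. {\it Stochastic Dynamic Programming and the Control
of Queueing Systems}. Wiley, 1999.

\bibitem{SW} A.~Shwartz and A.~Weiss. {\it Large Deviations for Performance
Analysis}. Chapman \& Hall, 1995.

\bibitem{SR} A.~L.~Stolyar and K.~Ramanan. Largest weighted delay first
scheduling: large deviations and optimality. {\it Ann. Appl. Probab.} 11:1--48,
2001.

\bibitem{VL} V.~J.~Venkataramanan and X.~Lin. On the queue-overflow probability of
wireless systems: a new approach combining large deviations with Lyapunov
functions. {\it IEEE Trans. Inform. Theory} 59:6367--6392, 2013.

\end{thebibliography}
\end{document}
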